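\documentclass{amsart}
\usepackage{mathptmx,amsmath,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathscr X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Retractions, left-normed commutators, and subdirect products]{Retractions, left-normed commutators, and subdirect products of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cohen, Falk, and Randell that the kernel of the homomorphism $\rho_\X\colon G\to\prod_{S\in\X}G_S$, for a family $\X$ of retractive subsets of a generating set of $G$, is generated by the monic commutators transverse to $\X$. The proof is a single induction on the members of $\X$, and shows that left-normed commutators suffice. Their criterion for injectivity of $\rho_\X$ follows at once.

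We then turn to the associated subdirect product of free groups. We recover the description of the cokernel, and correct the formula for the finiteness type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a group generated by a set $Y$. For $S\subseteq Y$, let $\rho_S\colon G\to G_S=G/\langle\langle Y-S\rangle\rangle$ be the homomorphism that kills the generators outside $S$. A finite family $\X$ of subsets of $Y$ then gives a homomorphism
\[
\rho_\X=(\rho_S)_{S\in\X}\colon G\longrightarrow\prod_{S\in\X}G_S .
\]
If $G$ is a pure braid group and the $\rho_S$ forget one strand each, the kernel consists of the Brunnian pure braids. If $G$ is the group of a complex hyperplane arrangement $\A$, generated by meridians, and $\X$ is a set of rank two flats of $\A$, the target is a product of free groups. In that case injectivity of $\rho_\X$ makes $G$ linear and residually free.

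The main theorem of Cohen, Falk, and Randell on these maps \cite[Thm.~3.2.13]{CFR} concerns the maximal proper members $\X$ of a lattice of subsets of a finite set $Y$. The lattice is closed under intersection and contains the singletons, and each of its members $S$ is \emph{retractive}, meaning that $\rho_S$ is injective on $\langle S\rangle$. The conclusion is that $\ker(\rho_\X)$ is generated by the iterated commutators in $Y^{\pm1}$ that involve, for each $S\in\X$, a generator outside $S$. The proof follows Stanford's treatment of braids \cite{Sta}. The lattice is ordered linearly, and a commutator collection process, organized as a double induction, factors an arbitrary word into one block for each member of the lattice. A third induction shows that, for an element of the kernel, all blocks but the last are trivial.

In Theorem~\ref{thm:kernel} we prove this result with no collection process and no lattice. The commutators attached to any subfamily of $\X$ generate a normal subgroup, because $c^x=c[c,x]$, and working modulo that subgroup takes the place of all rewriting of words. The argument uses only the definitions. It also gives more: only the members of $\X$ need be retractive, and only left-normed commutators are needed. This refinement removes the two further inductions in the proof of the injectivity criterion \cite[Thm.~3.2.15]{CFR}, through which the theorem is applied to arrangements in \cite{CFR,CF} -- see Theorem~\ref{thm:inj}.

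Several ingredients have precedents. For deletion of generators of a free group, or factors of a free product, descriptions of this kind are classical in the theory of varieties of groups; see Higman \cite{Hig} and Neumann \cite[Ch.~3, \S3]{Neu}. The idea of imposing the projections one at a time is known in that free setting. In particular, Wu \cite[Thm.~3.5]{Wu} uses it to construct a free basis for an intersection of kernels of projections of a free group. Reduction to left-normed commutators is also familiar. Li and Wu \cite[Thm.~1.1]{LW} carry it out for commutators with entries in given normal subgroups, by repeated use of Hall's three subgroup theorem, and Brunnian braids are described in those terms in \cite{BMVW}. Our contribution is to run the induction directly in $G$, on normal subgroups generated by left-normed commutators, so that neither a free basis nor a separate reduction is required.

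Section~\ref{sec:image} is independent of the proof of the main theorem. There we treat the companion results of \cite{CFR} on the image of $G$ in a product of free groups, one of which needs to be amended -- see Remark~\ref{rem:girth}.

\section{Products of retractions}

Fix $G$, $Y$, and $\X$ as in the first paragraph. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$, so that $g^h=g[g,h]$.

\subsection{Monic commutators}
The terminology comes from \cite{Sta,CFR}. A \emph{letter} is a symbol $y$ or $y^{-1}$ with $y\in Y$.

\begin{definition}
\emph{Monic commutators} are the expressions built by the following two rules. A letter $y^{\pm1}$ is a monic commutator, with \emph{support} $\{y\}$. If $c$ and $d$ are monic commutators, so is $[c,d]$, with support $\supp(c)\cup\supp(d)$.

A monic commutator is \emph{left-normed} if it is a letter, or has the form $[c,x]$ with $c$ left-normed and $x$ a letter. It is \emph{transverse to} $\X$ if no member of $\X$ contains its support.
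\end{definition}

We use one symbol for an expression and its value in $G$. Since $[1,g]=[g,1]=1$, for every monic commutator $c$ and every $S\subseteq Y$ we have
\begin{equation}
c\in\langle S\rangle\ \text{ if }\supp(c)\subseteq S,
\qquad
\rho_S(c)=1\ \text{ if }\supp(c)\not\subseteq S.
\tag{$\dag$}\label{eq:alt}
\end{equation}

\subsection{The kernel of \texorpdfstring{$\rho_\X$}{the product}}

\begin{theorem}\label{thm:kernel}
Suppose every member of $\X$ is retractive. Then $\ker(\rho_\X)$ is generated by the monic commutators transverse to $\X$, and indeed by the left-normed ones among them.
\end{theorem}

\begin{proof}
All monic commutators transverse to $\X$ lie in the kernel, by \eqref{eq:alt}. Write $\X=\{S_1,\dots,S_m\}$. For $0\le j\le m$, let $N_j$ be the subgroup generated by the left-normed monic commutators transverse to $\{S_1,\dots,S_j\}$; thus $N_0=G$. If $c$ is one of these generators and $x$ is a letter, then $[c,x]$ is another, so $c^x=c[c,x]\in N_j$. Hence $N_j$ is normal in $G$.

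Let $g\in\ker(\rho_\X)$, and assume inductively that $g\in N_{j-1}$, where $1\le j\le m$. A generator of $N_{j-1}$ lies in $\langle S_j\rangle$ if its support is contained in $S_j$, and is a generator of $N_j$ otherwise. As $N_j$ is normal, it follows that $g=sn$ with $s\in\langle S_j\rangle$ and $n\in N_j$. By \eqref{eq:alt}, $\rho_{S_j}(n)=1$, so $\rho_{S_j}(s)=\rho_{S_j}(g)=1$. Since $S_j$ is retractive, $s=1$, and so $g\in N_j$. We conclude that $g\in N_m$.
\end{proof}

\begin{remark}
In \cite{CFR}, commutators equal to $1$ in $G$ are discarded, and the support of a commutator is read from the reduced word it defines in the free group on $Y$. This leads to the same notion of transversality. Indeed, let $c\ne1$ in $G$ and let $S$ be retractive. If $\supp(c)\subseteq S$, the reduced word involves only generators from $S$. Conversely, if the reduced word involves only generators from $S$, then $1\neq c\in\langle S\rangle$, so $\rho_S(c)\ne1$, and \eqref{eq:alt} gives $\supp(c)\subseteq S$. Thus Theorem~\ref{thm:kernel} contains \cite[Thm.~3.2.13]{CFR}.
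\end{remark}

The hypothesis cannot simply be omitted. For $G=\Z$, $Y=\{2,3\}$, and $\X=\{\{2\},\{3\}\}$, the kernel is $6\Z$, while all transverse monic commutators are trivial.

\begin{example}
Let $G$ be the pure braid group on $\ell$ strands, with its usual generators $A_{ij}$, and let $S_k=\{A_{ij}\mid k\notin\{i,j\}\}$ for $1\le k\le\ell$. Trivializing strand $k$ defines an endomorphism of $G$ that fixes the elements of $S_k$ and kills the other generators \cite[Prop.~1.1]{Sta}. So $S_k$ is retractive, and $\rho_{S_k}$ has the same kernel as this endomorphism. The group of Brunnian pure braids is therefore generated by the left-normed commutators in the $A_{ij}^{\pm1}$ in which all $\ell$ indices occur. This sharpens \cite[Cor.~2.3]{Sta}.
\end{example}

\subsection{Injectivity of \texorpdfstring{$\rho_\X$}{the product}}
The next result contains \cite[Thm.~3.2.15]{CFR}. There $\X$ automatically covers $Y$, since $|Y|\ge2$ and the lattice contains the singletons.

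\begin{theorem}\label{thm:inj}
Suppose the members of $\X$ are retractive and cover $Y$. Assume that
\begin{enumerate}
\item[(i)] two elements of $Y$ commute whenever no member of $\X$ contains both, and
\item[(ii)] for each $S\in\X$, the elements of $Y-S$ centralize $[\langle S\rangle,\langle S\rangle]$.
\end{enumerate}
Then $\rho_\X$ is injective.
\end{theorem}

\begin{proof}
If not, Theorem~\ref{thm:kernel} provides a transverse left-normed monic commutator that is nontrivial in $G$. Choose a shortest one. It is not a letter, because $\X$ covers $Y$, so it has the form $[c,y^{\pm1}]$ with $c$ left-normed and $y\in Y$. Here $c\ne1$, so by minimality $\supp(c)\subseteq S$ for some $S\in\X$, and by transversality $y\notin S$. Then $y$ commutes with $c$, by (i) if $c$ is a letter and by (ii) otherwise. This is a contradiction.
\end{proof}

\section{Subdirect products of free groups}\label{sec:image}

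Now assume that $Y$ is finite and that distinct members of $\X$ share at most one element. For $S\in\X$, let $z_S\in G_S$ be the product of the elements of $S$ in some order, and assume that $\bar G_S=G_S/\langle\langle z_S\rangle\rangle$ is free of rank $|S|-1$. These conditions hold in the setting of \cite[\S4.1]{CFR}, which is modelled on rank two flats of a central arrangement. Let $\bar N$ be the image of $G$ in $\bar A=\prod_{S\in\X}\bar G_S$. Let $\Lambda$ be the graph on $Y\sqcup\X$ with an edge from $y$ to $S$ whenever $y\in S$.

\subsection{The cokernel}
The following combines \cite[Cor.~4.1.2 and Thm.~4.1.6]{CFR}. The second paragraph of the proof is the computation given there.

\begin{theorem}\label{thm:coker}
The subgroup $\bar N$ contains $[\bar A,\bar A]$, hence is normal, and $\bar A/\bar N\cong H^1(\Lambda,\Z)$.
\end{theorem}

\begin{proof}
Let $S\in\X$. Since $\bar N$ projects onto the factor $\bar G_S$, the intersection $\bar N\cap\bar G_S$ is normal in $\bar G_S$. By \eqref{eq:alt} it contains the image of $[a,b]$ for all distinct $a,b\in S$, as no other member of $\X$ contains both. So it contains $[\bar G_S,\bar G_S]$, which proves the first claim.

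The abelianization of $\bar G_S$ is a quotient of $\Z^S/\Z(1,\dots,1)$ of rank $|S|-1$, hence equals this group. So $\bar A/\bar N$ is the abelian group generated by the edges of $\Lambda$, with one relation for each vertex: the edges at that vertex sum to zero. The relation at $S$ comes from $z_S$, and the relation at $y$ from the image of $y$. Up to sign these sums are the coboundaries of the vertices, so the quotient is $H^1(\Lambda,\Z)$.
\end{proof}

\subsection{Finiteness type}
A group is of type $F_k$ if it has a classifying space with finitely many cells in dimensions at most $k$. As in \cite{CFR}, we rely on the known finiteness properties of subgroups with abelian quotient. The form we need is due to Meinert \cite{Mei}; see also \cite{MMV}.

\begin{thm*}
Let $A$ be a finite direct product of nonabelian free groups of finite rank, let $N$ be a subgroup containing $[A,A]$, and let $k\ge1$. Then $N$ is of type $F_k$ if and only if every nonzero homomorphism $A\to\R$ vanishing on $N$ is nonzero on more than $k$ factors.
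\end{thm*}

\begin{theorem}\label{thm:type}
Suppose $|S|\ge3$ for all $S\in\X$. If $\Lambda$ is a forest, then $\bar N=\bar A$. Otherwise $\bar N$ is of type $F_{d-1}$ and not of type $F_d$, where $2d$ is the length of a shortest cycle in $\Lambda$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:coker}. By the proof of that theorem, a homomorphism $\bar A\to\R$ vanishing on $\bar N$ is a real labelling of the edges of $\Lambda$ with sum zero at each vertex. It is nonzero on $\bar G_S$ exactly when some edge at $S$ has a nonzero label. If the labelling is nonzero, the edges with nonzero labels form a graph with no vertex of degree one. This graph contains a cycle, and so meets at least $d$ members of $\X$. Labelling a shortest cycle alternately by $1$ and $-1$, and all other edges by $0$, attains this bound. Now apply Meinert's theorem.
\end{proof}

\begin{remark}\label{rem:girth}
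For connected $\Lambda$, \cite[Thm.~4.3.5]{CFR} states the last conclusion with $|\X|$ in place of $d$. The statements agree when $\Lambda$ has a unique cycle and that cycle passes through every member of $\X$, as for the Stallings group in \cite[Ex.~4.3.7]{CFR}. They differ in general. In \cite[Ex.~4.3.8]{CFR} one has $|\X|=5$, but the flats $\{H_1,H_3,H_5\}$, $\{H_1,H_2,H_7\}$, and $\{H_3,H_4,H_7\}$ lie on a cycle of length six. That group is therefore of type $F_2$ and not of type $F_3$.
\end{remark}

\end{document}
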